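# Convex polytopes and toric degenerations for regular semisimple Hessenberg and Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada, Horiguchi, Masuda and Park expressed the volume polynomial of a regular semisimple Hessenberg variety as a sum of volumes of faces of the Gelfand–Zetlin polytope. We show that it is the volume of a single convex polytope, given by an explicit recursion, whose lattice points compute the character of the space of sections. The same holds for all irreducible regular semisimple Lusztig varieties, in every Lie type. In simply laced types we construct flat degenerations to the normal toric varieties of these polytopes.

## 1. Introduction

Let $G\supset B\supset T$ be a simply connected complex semisimple group, with Weyl group $W$, weight lattice $\Lambda$ and simple roots $\alpha_i$ $(i\in I)$. Put $L_\lambda=G\times^B\mathbb C_{-\lambda}$. Fix a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ for $w\in W$ **containing every $i\in I$**. For regular $\tau\in T$, the Lusztig variety is
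$$Y=Y_w(\tau)=\{gB: g^{-1}\tau g\in\overline{BwB}\}.$$
Its volume polynomial is $\operatorname{Vol}_\lambda(Y)=\frac1{\ell!}\int_Yc_1(L_\lambda)^\ell$.

For $G=SL_n$ and a Hessenberg function with $h(j)>j$ for all $j<n$, take
$$\mathbf i_h=(h(1)-1,\dots,1)\,(h(2)-1,\dots,2)\cdots(h(n-1)-1,\dots,n-1).$$
Then $Y=\operatorname{Hess}(\tau,h)=\{V_\bullet:\tau V_j\subset V_{h(j)}\}$. Every other regular semisimple Hessenberg variety of type A is a disjoint union of products of these.

### Previous results

* Harada, Horiguchi, Masuda and Park [HHMP], using [AT], wrote $\operatorname{Vol}_\lambda(\operatorname{Hess}(\tau,h))$ as a sum of volumes of Gelfand–Zetlin faces. For $h=(2,3,\dots,n,n)$ they assembled the faces into one convex polytope, the permutohedron.
* For that $h$, Nadeau and Tewari [NT] solved the positivity problem of [HHMP], and Lian [Li] realized the decomposition by a degeneration.
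* Knutson, Sanchez and Sherman-Bennett [KSS] degenerated $Y_w(\tau)$, for all $w$ and general $\tau$, to a union of Richardson varieties. This recovers the class formulas of [AT, HHMP, Ki] and gives an inclusion–exclusion formula in $K$-theory. The special fibre is reducible unless $w=w_0$.
* Brosnan, Hong and Lee [BHL, Theorems 1.1, 1.2] proved that $Y$ is normal of dimension $\ell$, and that $H^{>0}(Y,L_\lambda)=0$ for regular dominant $\lambda$. By [Ki], our assumption on $\mathbf i$ makes $Y$ irreducible. We use these facts.
* Abe, DeDieu, Galetto and Harada [ADGH] began the study of Newton–Okounkov bodies of Hessenberg varieties, computing some for the two-dimensional Peterson variety.

A single polytope and an irreducible toric degeneration are classical when $Y$ is the permutohedral variety or the flag variety. To my knowledge, neither was known for general $h$.

### The polytope

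Let $G^\vee$ be the split adjoint group over $\mathbb Z$ dual to $G$. Its torus $T^\vee$ has cocharacter lattice $\Lambda$ and coordinates $t_i=\alpha_i^\vee(t)$. Let $U\subset G^\vee$ be the positive unipotent subgroup. Using the root homomorphisms $\varphi_i:SL_2\to G^\vee$, put
$$x_i(b)=\varphi_i\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad y_i(c)=\varphi_i\begin{pmatrix}c^{-1}&0\\1&c\end{pmatrix},\quad n_i(f)=\varphi_i\begin{pmatrix}0&-1\\1&f\end{pmatrix},\quad \dot s_i=n_i(0).$$
Let $\chi_i$ be the additive character of $U$ with $\chi_i(x_j(b))=\delta_{ij}b$. In type A, $\chi_i(u)=u_{i,i+1}$.

An *$i$-step* with parameter $c$ takes a *state* $u\in U$ and produces an *output* $f$ and a new state:
$$f=c+\chi_i(u),\qquad u\longmapsto y_i(c)\,u\,n_i(f)^{-1}.\tag{1}$$
The new state equals $x_i(c^{-1})\cdot\dot s_i\,x_i(c)ux_i(-f)\,\dot s_i^{-1}$. It lies in $U$ because $\dot s_i$ normalizes $\ker\chi_i$.

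Start with $u=1$. Perform the steps $i_1,\dots,i_\ell$ with parameters $c_1,\dots,c_\ell$, replace $u$ by $tut^{-1}$, and repeat with the same parameters. The outputs are
$$f_1,f_2,\ldots\in\mathbb Z[c_1^{\pm1},\dots,c_\ell^{\pm1},t_i\ (i\in I)].$$

**Definition.** For real regular dominant $\lambda$, let $P(\lambda)$ be the set of $a\in\mathbb R^\ell$ such that
$$\sum_k p_ka_k+\sum_i q_i\langle\lambda,\alpha_i^\vee\rangle\ge0\quad\text{for every monomial }c^pt^q\text{ of every }f_j.$$
Put $\mu(a)=\lambda-\sum_ka_k\alpha_{i_k}$.

### New results

**Theorem A.** Let $\lambda\in\Lambda$ be regular dominant.

1. $P(\lambda)$ is an $\ell$-dimensional rational convex polytope. Finitely many $f_j$, chosen independently of $\lambda$, suffice to define it.
2. $\displaystyle \operatorname{ch}H^0(Y,L_\lambda)^*=\sum_{a\in P(\lambda)\cap\mathbb Z^\ell}e^{\mu(a)}$.
3. $\operatorname{Vol}_\lambda(Y)=\operatorname{Vol}P(\lambda)$. This also holds for real regular dominant $\lambda$.
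4. The map $\mu$ sends $P(\lambda)$ onto the permutohedron $\operatorname{conv}(W\lambda)$, bijectively if $w$ is a Coxeter element. For $w=w_0$, $P(\lambda)$ is the Nakashima–Zelevinsky polytope. For $h=(n,\dots,n)$ this is the Gelfand–Zetlin polytope, up to unimodular equivalence.

**Theorem B.** Let $G$ be simply laced and let $\lambda\in\Lambda$ be regular dominant. Let $\tau_\epsilon$ be the element of the adjoint torus over $\mathbb C((\epsilon))$ with $\alpha_i(\tau_\epsilon)=\epsilon$ for all $i$.

Then $P(\lambda)$ is a Newton–Okounkov body of $(Y_w(\tau_\epsilon),L_\lambda)$, with finitely generated saturated value semigroup. For some $d\ge1$ there is a $T$-equivariant flat projective family over $\mathbb C[[\epsilon^{1/d}]]$ with generic fibre $Y_w(\tau_\epsilon)$, whose special fibre is the normal toric variety of $P(\lambda)$.

Both theorems apply to every Hessenberg function with $h(j)>j$ for $j<n$.

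**Example.** Let $h=(2,4,4,4)$, so $\mathbf i=(1,3,2,3)$. The outputs are periodic from the third round on. With $E=c_4/c_3+1/c_2$ and $Q=t_2(c_2c_4/c_3+1+t_3/(c_2c_4))$, they are
$$f_9=c_1+t_1c_3/c_1+t_1Q,\qquad f_{10}=c_2+t_3/c_4,$$
$$f_{11}=c_3+Q(c_1+t_1c_3/c_1)+t_1t_2^2Ef_{10},\qquad f_{12}=E(c_3+t_2c_1+t_1t_2c_3/c_1+t_1t_2^2).$$
Write $\lambda=(\lambda_1>\dots>\lambda_4)$ and $x_+=\max(x,0)$. In the coordinates $(\mu,a_2)$ the polytope is
$$\mu\in\operatorname{conv}(S_4\lambda),\qquad(\mu_4-\lambda_3)_+\le a_2\le\lambda_1+\lambda_2-2\lambda_3-\sum_{i\le3}(\mu_i-\lambda_3)_+ .$$
At $\lambda=(3,2,1,0)$ its volume is $47/6$, in agreement with the polynomial computed in [HHMP, §4].

**Method.** The lattice points of $P(\lambda)$ are the fixed points of a shift of finite type. Crystals show that the spectrum of its transfer matrix contains the nonzero spectrum of a Demazure operator. A $p$-adic trace inequality shows that there are no other nonzero eigenvalues. The elements $y_i(c)$, and the lifting of crystal operators to subtraction-free maps, come from [BZ, BK].

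## 2. Positivity and contraction

A *sequence* $\sigma$ is a finite list of *letters* $(i,a)\in I\times\mathbb R$ and dominant weights $\nu$. Put $\operatorname{wt}(i,a)=-a\alpha_i$ and $\operatorname{wt}\nu=\nu$, and extend additively.

Attach an independent variable $c$ to each letter and an independent $t\in T^\vee$ to each weight. The *run* of $\sigma$ from a state reads $\sigma$ from left to right. It performs (1) at a letter and $u\mapsto tut^{-1}$ at a weight. Call $\sigma$ *admissible* if every monomial of every output of the run from $1$ has nonnegative degree, where $\deg c=a$ and $\deg t_i=\langle\nu,\alpha_i^\vee\rangle$.

A *realization* of $\sigma$ over a valued field $K$, with valuation ring $O$, is a choice of values for the variables whose valuations are these degrees. A run is *integral* if all its outputs lie in $O$.

Unless stated otherwise, $K$ is the real closed Hahn series field $\mathbb R((\epsilon^{\mathbb R}))$. A realization is *positive* if all $c$ and $t_i$ are positive. A state is *positive* if it is a possibly empty product of elements $x_j(b)$ with $b>0$.

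**Lemma 1.** Fix a positive realization of $\sigma$. Runs from positive states have positive states. The following are equivalent:

* $\sigma$ is admissible;
* the run from $1$ is integral;
* the run from some positive state is integral.

In particular, consecutive subsequences of admissible sequences are admissible.

*Proof.* We have
$$y_i(c)x_i(b)=x_i\Big(\frac b{c(c+b)}\Big)y_i(c+b),\qquad y_j(c)x_i(b)=x_i\big(bc^{-\langle\alpha_j,\alpha_i^\vee\rangle}\big)y_j(c)\quad(j\ne i).\tag{2}$$
So an $i$-step sends $\prod_k x_{j_k}(b_k)$ to $\prod_k x_{j_k}(b'_k)\cdot x_i(1/f)$, where $f$ and the $b'_k$ are subtraction-free in $b$ and $c$. Hence all outputs are subtraction-free in $b,c,t$.

Suppose a Laurent polynomial has a subtraction-free expression. Its valuation at a positive point then depends only on the valuations of the arguments. Choosing generic positive leading coefficients shows that it is the least valuation of its monomials. This proves the first equivalence.

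An output of the run from $\prod_k x_{j_k}(b_k)$ is polynomial in $b$, and its $b$-free part is the corresponding output of the run from $1$. This proves the second equivalence. ∎

A *block* is a sequence $[a,\nu]=((i_1,a_1),\dots,(i_\ell,a_\ell),\nu)$, and a *word* is a concatenation of blocks. The argument of Lemma 1 also applies when the variables of different blocks are identified. Using a periodic positive realization, we obtain
$$a\in P(\lambda)\iff[a,\lambda]^N\text{ is admissible for all }N.\tag{3}$$

Now let $K$ be any field with a real valuation. Embed $G^\vee$ in a general linear group over $\mathbb Z$, with $T^\vee$ diagonal. For $u,u'\in U(K)$ put
$$d(u,u')=-\min_{r,s}\operatorname{val}(u^{-1}u')_{rs}\ge0.$$
This vanishes exactly when $uU(O)=u'U(O)$.

**Lemma 2.** Compare two runs of one realization.

(a) If initially $d=0$ and one run is integral, then so is the other, and $d$ stays $0$.

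(b) If both runs are integral, then a letter preserves $d$, and a weight $\nu$ replaces $d$ by at most $\max(0,\,d-\min_i\langle\nu,\alpha_i^\vee\rangle)$.

*Proof.* Put $\delta=u^{-1}u'$. At a letter, $f'-f=\chi_i(\delta)$, and $\delta$ becomes $n_i(f)\delta n_i(f')^{-1}$. For $f\in O$ we have $n_i(f)\in G^\vee(O)$. At a weight, each nonzero off-diagonal entry of $\delta$ is multiplied by a nonempty product of the $t_i$. ∎

Let $\Phi$ be the map on states given by a realization of a word with regular weights, all of whose powers are admissible. Apply Lemma 2(b) to the runs from $1$ and from $\Phi(1)$. It gives
$$\Phi^{k+1}(1)\in\Phi^k(1)U(O)\quad\text{for }k\ge k_0,\tag{4}$$
where $k_0$ depends only on the weights and on a bound for $d(1,\Phi(1))$.

## 3. Admissible sequences and crystals

We use these facts about a symmetrizable Kac–Moody algebra [Ka]; see also [N]. Write $\pi_jf=(f-e^{-\alpha_j}s_jf)/(1-e^{-\alpha_j})$.

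* For any list of nodes $\mathbf j=(j_1,\dots,j_m)$ there is a strict embedding
$$\Psi:B(\infty)\to B(\infty)\otimes B_{j_1}\otimes\dots\otimes B_{j_m}.$$
It is obtained by iterating $b\mapsto(\tilde e_j^*)^{\max}b\otimes b_j(-\varepsilon_j^*(b))$, starting with $j=j_m$.
* Let $\tilde w$ be the Demazure product of $\mathbf j$. The first factor of $\Psi(b)$ is $b_\infty$ exactly when $b$ lies in the Demazure crystal $B_{\tilde w}(\infty)$.
* For dominant $\gamma$, the crystal $B_{\tilde w}(\gamma)$ consists of those $b\in B_{\tilde w}(\infty)$ with $\varepsilon_j^*(b)\le\langle\gamma,\alpha_j^\vee\rangle$ for all $j$. Its character is $\pi_{j_1}\cdots\pi_{j_m}e^\gamma$.

Let $\sigma$ be a *lattice sequence*: its exponents $a$ are integers and its weights $\nu_1,\nu_2,\dots$ lie in $\Lambda$. We use the familiar device of encoding weights by extra nodes. Add mutually orthogonal nodes $0_k$ to the Dynkin diagram, with
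$$\langle\alpha_{0_k},\alpha_i^\vee\rangle=-\langle\nu_k,\alpha_i^\vee\rangle,\qquad\langle\alpha_i,\alpha_{0_k}^\vee\rangle=-d_i\langle\nu_k,\alpha_i^\vee\rangle,$$
where $d_i=(\alpha_i,\alpha_i)/2\in\{1,2,3\}$. The new Cartan matrix is symmetrizable, and it is symmetric if $G$ is simply laced.

Let $b(\sigma)$ be the tensor product obtained by replacing $(i,a)$ by $b_i(-a)$ and $\nu_k$ by $b_{0_k}(-1)$. Let $\mathbf j$ be its list of nodes.

**Proposition 3.** $\sigma$ is admissible if and only if $b_\infty\otimes b(\sigma)\in\operatorname{im}\Psi$.

*Proof.* Fix $i\in I$. Let $a^{(r)}$ be the exponent of the $r$-th letter with index $i$, and let $\gamma_r$ be the weight of everything before that letter. Put
$$m_r=a^{(r)}-\langle\gamma_r,\alpha_i^\vee\rangle,\qquad M_r=\max(0,m_1,\dots,m_r),\qquad M_0=0.$$
Let $E_i\sigma$ be obtained by lowering each $a^{(r)}$ by $M_r-M_{r-1}$. The tensor product rule gives
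$$\tilde e_i^{\max}(b_\infty\otimes b(\sigma))=b_\infty\otimes b(E_i\sigma).$$
As $\Psi$ is strict, the crystal condition is the same for $\sigma$ and $E_i\sigma$.

Admissibility is also the same for both. Take a positive realization of $\sigma$ and run it from $x_i(1)$. By Lemma 2(a), this change of initial state does not affect integrality. By (2), the states have the form $x_i(b)u'$, where $u'$ is the state of the run from $1$ with new positive parameters. These are $c'=c+b$ at letters with index $i$, and are unchanged elsewhere. The two runs have the same outputs.

Induction using (2) shows that just before the $r$-th letter with index $i$,
$$\operatorname{val}b=M_{r-1}+\langle\gamma_r,\alpha_i^\vee\rangle.$$
Therefore $\operatorname{val}c'=a^{(r)}-(M_r-M_{r-1})$, so the new parameters realize $E_i\sigma$.

Now induct on the length of $\sigma$, keeping the enlarged algebra fixed. Suppose $\sigma$ begins with $(i,a)$. After applying $E_i$ we may assume $a\le0$. If $a<0$, both conditions fail. If $a=0$, the first step leads to a state in $U(O)$, and deleting the letter changes neither condition.

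Suppose instead that $\sigma=(\nu_k,\sigma')$. Deleting $\nu_k$ does not change the run from $1$. It does not change the crystal condition either: the node $0_k$ does not occur in $b(\sigma')$, so
$$\tilde f_{0_k}b_\infty\otimes b(\sigma')=\tilde f_{0_k}(b_\infty\otimes b(\sigma')).\qquad∎$$

Call a lattice word *complete* if it is admissible after appending $(i_1,0),\dots,(i_\ell,0)$. Put $\pi_w=\pi_{i_1}\cdots\pi_{i_\ell}$.

**Lemma 4.** An admissible lattice word is complete if and only if, for a positive realization, its run from $1$ ends in $U(O)$. For fixed $\nu_1,\dots,\nu_N$,
$$\sum_{\sigma=[a^1,\nu_1]\cdots[a^N,\nu_N]\ \text{complete}}e^{\operatorname{wt}\sigma}=\pi_we^{\nu_1}\pi_we^{\nu_2}\cdots\pi_we^{\nu_N}(1).\tag{5}$$

*Proof.* By Proposition 3, $\sigma$ is complete exactly when $b_\infty\otimes b(\sigma)=\Psi(b)$ with $\varepsilon_i^*(b)=0$ for all $i\in I$. In that case $(\sigma,(i,0))$ is admissible for each $i$, so the final state $u$ has all $\chi_i(u)\in O$. Since $u$ is positive, it lies in $U(O)$. Conversely, steps with unit parameters are integral on $U(O)$ and preserve it.

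Let $\gamma$ take the value $0$ on the old simple coroots and $1$ on the new ones. Complete words correspond to the elements of $B_{\tilde w}(\gamma)$ in whose weight each $-\alpha_{0_k}$ occurs exactly once.

In the Demazure formula, $\pi_{0_k}$ is applied only to weights whose pairing with $\alpha_{0_k}^\vee$ is at least $1$. Extracting the required terms therefore replaces $\pi_{0_k}$ by multiplication by $e^{-\alpha_{0_k}}$. This restricts to $e^{\nu_k}$ on $T$. ∎

## 4. A shift of finite type

Fix a finite set $\Omega\subset\Lambda$ of regular dominant weights containing $\lambda$. All blocks in this section have weights in $\Omega$.

**Lemma 5.** There is an $R$ with the following properties, for real exponents.

(a) The first blocks of admissible words of $R$ blocks form a bounded set.

(b) A word is admissible if all its consecutive subwords of at most $R$ blocks are admissible.

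*Proof.* Choose $m$ such that the Demazure product of $m$ copies of $w$ is $w_0$. For fixed weights, the admissible words $[a^0,\nu_0]\cdots[a^m,\nu_m]$ form a rational polyhedron containing $0$. Its recession cone is obtained by setting all $\nu_k=0$.

Take a lattice point of this cone. Setting every $t=1$ shows that it remains admissible after deleting the weights. By Proposition 3, it comes from an element of the crystal $B(\infty)$ of $G$. Since $B_{w_0}(\infty)=B(\infty)$, the last $m$ blocks already reduce this element to $b_\infty$. Hence $a^0=0$ on the recession cone, and $a^0$ is bounded on the polyhedron.

Consequently there is an integer $C$ such that the first block of any admissible word of $m+1$ blocks sends $1$ to a state $u$ with $d(1,u)\le C$. Put $R=\max(m,C)+2$. This gives (a).

For (b), induct on the number $N>R$ of blocks. Compare the run of the whole word with the run that starts from $1$ at the second block. By induction, the first is integral through block $N-1$ and the second through block $N$. By Lemma 2(b), their distance after block $N-1$ is $0$. By Lemma 2(a), the first run is integral through block $N$. ∎

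By (3) and Lemma 5, $P(\lambda)$ is a rational polytope.

Let $\mathcal X$ be the set of bi-infinite sequences of lattice blocks all of whose finite consecutive subwords are admissible. Let $V$ be the set of $R$-block words occurring in $\mathcal X$. It is finite by Lemma 5(a).

For $\nu\in\Omega$, define a $V\times V$ matrix $A_\nu$. Its entry at $(\beta_1\cdots\beta_R,\ \beta_2\cdots\beta_{R+1})$ is $e^{\operatorname{wt}\beta_{R+1}}$ if $\beta_{R+1}$ has the form $[a,\nu]$. All other entries are $0$.

By Lemma 5(b), bi-infinite paths in the resulting graph correspond to elements of $\mathcal X$. Thus $\operatorname{Tr}A_\lambda^m$ is the sum of $e^{\operatorname{wt}\sigma}$ over the lattice words $\sigma=[a^1,\lambda]\cdots[a^m,\lambda]$ all of whose powers are admissible. In particular,
$$\operatorname{Tr}A_\lambda=\sum_{a\in P(\lambda)\cap\mathbb Z^\ell}e^{\mu(a)}.\tag{6}$$

Put $o=[0,\lambda]$. By Lemmas 2 and 4, a lattice word $\sigma$ is complete exactly when $\cdots oo\,\sigma\,oo\cdots\in\mathcal X$. Let $\mathbf l$ be the row indicator vector of $o^R$. Let $\mathbf r$ be the column indicator vector of the vertices from which the path $ooo\cdots$ can be followed forever. Then (5) becomes
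$$\mathbf l\,A_{\nu_1}\cdots A_{\nu_N}\,\mathbf r=\pi_we^{\nu_1}\cdots\pi_we^{\nu_N}(1).\tag{7}$$

## 5. A $p$-adic trace inequality

Let $\mathbb F=\operatorname{Frac}\mathbb C[\Lambda]$. An operator $D=\sum_{v\in W}\eta_v\,v$ on $\mathbb F$, with $\eta_v\in\mathbb F$, is linear over the invariant field $\mathbb F^W$. Its trace is $\operatorname{Tr}D=\sum_vv(\eta_e)$. Put $D_\nu=\pi_we^\nu$.

**Proposition 6.** For all $m\ge1$ and $z\in\operatorname{Hom}(\Lambda,\mathbb R_{>0})$,
$$(\operatorname{Tr}A_\lambda^m)(z)\le(\operatorname{Tr}D_\lambda^m)(z).$$

*Proof.* Take $K=\mathbb Q_p$ and $O=\mathbb Z_p$. Let $U^-\subset B^-$ be the opposite unipotent and Borel subgroups of $G^\vee$. Let $\mathcal I$ be the unramified principal series of locally constant functions on $G^\vee(K)$ satisfying
$$\phi(u^-tg)=z^\nu p^{\langle\nu,\rho^\vee\rangle}\phi(g)\qquad(u^-\in U^-(K),\ t\in p^\nu T^\vee(O)).$$
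Put $J=T^\vee(O)U(O)$, with Haar measure of mass one, and define
$$(\mathsf T_i\phi)(g)=\int_J\phi(gj\dot s_i)\,dj,\qquad(\theta\phi)(g)=p^{\langle\lambda,\rho^\vee\rangle}\int_J\phi(gjp^\lambda)\,dj,$$
$$\mathcal K=(\theta\,\mathsf T_{i_\ell}\cdots\mathsf T_{i_1})^m.$$
For $k\ge1$ let $J_k=J\,U^-(p^kO)$, and let $\mathcal I_k$ be the finite-dimensional space of right $J_k$-invariants.

*Step 1: the trace on $\mathcal I_k$ is independent of $k$.* Each $\mathsf T_i$ preserves $\mathcal I_k$, since principal congruence subgroups are normal in $G^\vee(O)$. Since $p^{-\lambda}U^-(p^kO)p^\lambda\subset U^-(p^{k+1}O)$, the operator $\theta$ maps $\mathcal I_{k+1}$ into $\mathcal I_k$. So $\mathcal K$ acts by zero on $\mathcal I_{k+1}/\mathcal I_k$.

*Step 2: the trace on $\mathcal I_1$.* We use the Bernstein presentation of the Iwahori–Hecke algebra $\mathcal H$; see [HKP]. On $\mathcal I_1$, the operator $\mathsf T_i$ is $p^{-1}T_{s_i}$ and $\theta$ is the Bernstein element $\theta_\lambda$. We have $\mathcal I_1\cong\mathcal H\otimes_{\mathbb C[\Lambda]}\mathbb C_z$, generated by the function supported on $B^-(K)J_1$. The $\mathsf T_i$ satisfy the braid relations and
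$$(\mathsf T_i-1)(\mathsf T_i+p^{-1})=0,\qquad\theta_\nu\mathsf T_i-\mathsf T_i\theta_{s_i\nu}=(1-p^{-1})\frac{\theta_\nu-\theta_{s_i\nu}}{1-\theta_{-\alpha_i}}.$$
In the basis $\mathsf T_v\otimes1$, all matrix entries are therefore polynomials in $p^{-1}$.

At $p^{-1}=0$ these are the relations of $\pi_i$ and $e^\nu$. So the trace tends to that of left multiplication by $D'=(e^\lambda\pi_{i_\ell}\cdots\pi_{i_1})^m$ on $\bigoplus_v\pi_v\mathbb C[\Lambda]$, evaluated at $z$. Computing over $\mathbb F$ in the basis $W$ identifies this with $(\operatorname{Tr}D')(z)$.

Both $\pi_i$ and $e^\lambda$ are self-adjoint for the nondegenerate $\mathbb F^W$-bilinear form $(f,g)\mapsto\pi_{w_0}(fg)$. Thus $D'$ is the adjoint of $D_\lambda^m$, and
$$\lim_{p\to\infty}\operatorname{Tr}(\mathcal K|\mathcal I_1)=(\operatorname{Tr}D_\lambda^m)(z).\tag{8}$$

*Step 3: the kernel on $U(K)$.* Let $\phi\in\mathcal I$ be nonnegative and $J$-invariant. Let $\psi\ge0$ be a right $U(O)$-invariant function on $U(K)$. Then
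$$\int_{U(K)}\psi\,\mathsf T_i\phi=\int_{U(K)}\int_O\psi(u')\phi(u'n_i(f))\,df\,du'.$$
Outside a null set, $u'=x_i(c^{-1})\dot s_in\dot s_i^{-1}$ with $n\in\ker\chi_i$. Then $u'n_i(f)=y_i(c)u$ with $u=x_i(-c)nx_i(f)$, which is exactly the step (1). We have
$$du'\,df=|c|^{-2}dc\,du,\qquad\phi(y_i(c)u)=|c|\,z^{-(\operatorname{val}c)\alpha_i}\phi(u).$$
Hence
$$\int\psi\,\mathsf T_i\phi=\int\phi(u)\int_{K^\times}z^{-(\operatorname{val}c)\alpha_i}\,\mathbf 1_{f\in O}\,\psi(u')\,\frac{dc}{|c|}\,du.$$
Similarly, the substitution $u'=p^\lambda up^{-\lambda}$ gives
$$\int\psi\,\theta\phi=z^\lambda\int\phi(u)\,\psi(p^\lambda up^{-\lambda})\,du.$$
By Lemma 2(a), the functions multiplying $\phi(u)$ are again right $U(O)$-invariant. We may therefore iterate:
$$\int\psi\,\mathcal K\phi=\int\phi(u)\int_{(K^\times)^{m\ell}}z^{\operatorname{wt}\sigma(c)}\,\mathbf 1[\text{run from }u\text{ integral}]\;\psi(\Phi_c(u))\,d^\times c\,du.\tag{9}$$
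Here $\sigma(c)$ is the $m$-block word realized by $c$ and $t=p^\lambda$, the map $\Phi_c$ is its map on states, and $d^\times c=\prod dc_k/|c_k|$.

*Step 4: diagonal entries.* The space $\mathcal I_k$ has a basis of nonnegative functions supported on the $J_k$-orbits in $B^-(K)\backslash G^\vee(K)$. In this basis $\mathcal K$ has nonnegative entries.

A $J$-orbit $\omega$ in the open cell $U(K)$ is compact and open, so it is a $J_k$-orbit for large $k$. It is a finite union of $U(O)$-cosets, which $T^\vee(O)$ permutes transitively by conjugation. Apply (9) with $\phi|_{U(K)}=\psi=\mathbf 1_\omega$. By transitivity, the diagonal entry at $\omega$ is
$$\int\!\!\int_{T^\vee(O)}z^{\operatorname{wt}\sigma(c)}\;\#\{\bar u\in\omega/U(O):\text{run from }\bar u\text{ integral},\ t_0\Phi_c(\bar u)t_0^{-1}=\bar u\}\;dt_0\,d^\times c.$$

Let $\sigma$ be one of the finitely many words counted by $\operatorname{Tr}A_\lambda^m$. The set of $c$ with $\sigma(c)=\sigma$ is compact, of measure $(1-p^{-1})^{m\ell}$. For such $c$, the map $u\mapsto t_0\Phi_c(u)t_0^{-1}$ comes from a realization of $\sigma$. By (4), it fixes a coset whose run is integral. This coset lies in a compact set independent of $c$ and $t_0$.

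Summing over enough orbits $\omega$, and taking $k$ large, we get
$$\operatorname{Tr}(\mathcal K|\mathcal I_k)\ge(1-p^{-1})^{m\ell}(\operatorname{Tr}A_\lambda^m)(z).$$
Step 1 and (8) finish the proof. ∎

## 6. Proof of Theorem A

### Part (2)

Write $\pi_w=\sum_v\xi_v\,v$. By the Demazure formula and localization [Ku], $\xi_v$ is the local contribution at $vB$ of the Schubert variety $X_w$. That is, it is the dual character of the coordinate ring of the standard affine chart of $X_w$ at $vB$. In particular $\xi_v\ne0$ for $v\le w$, so every $\xi_{s_i}$ is nonzero.

Let $N^-\subset G$ be the negative unipotent subgroup, and put $\tau'=v^{-1}\tau v$. The map $n\mapsto n^{-1}\tau'n\tau'^{-1}$ is a $T$-equivariant automorphism of the variety $N^-$. It identifies the chart of $Y$ at $vB$ with the chart of $X_w$ at $eB$, with the $T$-action twisted by $v$. Localization and the vanishing theorem of [BHL] give
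$$\operatorname{ch}H^0(Y,L_\lambda)^*=\sum_vv(\xi_ee^\lambda)=\operatorname{Tr}D_\lambda.$$
By (6), it remains to prove $\operatorname{Tr}A_\lambda=\operatorname{Tr}D_\lambda$.

Take $\Omega=\{\lambda,2\lambda,\dots,|W|\lambda\}$. Under $f\mapsto(vf)_{v\in W}$, the operator $D_\nu$ corresponds to the $W\times W$ matrix $\Pi\Delta_\nu$, where
$$\Pi_{v,vv'}=v(\xi_{v'}),\qquad\Delta_\nu=\operatorname{diag}(e^{v\nu}).$$
Let $\mathcal F$ be the free associative $\mathbb F$-algebra on $\Omega$. It acts on $M_1=\mathbb F^{|V|}$ by the matrices $A_\nu$, and on $M_2=\mathbb F^{|W|}$ by the matrices $\Pi\Delta_\nu$.

The generators act by zero on $M_2/\operatorname{im}\Pi$. We claim that $\operatorname{im}\Pi$ is simple. By Vandermonde's determinant, the $\Delta_\nu$ span all diagonal matrices. So a submodule containing a vector with nonzero $v$-coordinate contains column $v$ of $\Pi$. That column has a nonzero coordinate at every $vs_i$. Hence every nonzero submodule contains all the columns, which proves the claim.

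We now use Schützenberger's minimal realization of a rational series. By (7), one linear functional $s$ on $\mathcal F$ is a matrix coefficient of both $M_1$ and $M_2$. The module
$$M_0=\mathcal F/\{g:s(\mathcal Fg)=0\}$$
is therefore a subquotient of both. By (5), $s$ is nonzero on arbitrarily long monomials, so the generators cannot act by zero on every composition factor of $M_0$. Thus $\operatorname{im}\Pi$ is a composition factor of $M_0$, and hence of $M_1$. Consequently
$$X^{|W|}\det(X-A_\lambda)=\det(X-\Pi\Delta_\lambda)\,Q(X)$$
for some monic $Q\in\mathbb F[X]$.

Specialize at a positive $z$ outside the poles, and let $\zeta_j$ be the roots of $Q$. Proposition 6 says that $\sum_j\zeta_j^m\le0$ for all $m\ge1$. By Dirichlet's approximation theorem, there is an $m$ for which every nonzero $\zeta_j^m$ has positive real part. So all $\zeta_j$ vanish. Hence $\operatorname{Tr}A_\lambda$ and $\operatorname{Tr}D_\lambda$ agree on a Zariski dense set, and (2) follows.

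### Part (3)

Since $P(m\lambda)=mP(\lambda)$, comparing leading terms in (2) proves (3) for rational $\lambda$. In particular $P(\lambda)$ has dimension $\ell$.

We have $0\in P(\lambda)$ and $P(\lambda)+P(\lambda')\subset P(\lambda+\lambda')$. By Brunn–Minkowski, $(\operatorname{Vol}P(\lambda))^{1/\ell}$ is a finite concave function on the open chamber. It is therefore continuous, which gives (3) for real $\lambda$.

### Part (1)

Only the uniformity in $\lambda$ remains. Every positive state is a product of at most $\ell(w_0)$ factors $x_j(b)$ with $b>0$ [L2, §2]. By (4) and Lemmas 1 and 2, for real regular dominant $\lambda$ the condition $a\in P(\lambda)$ is equivalent to the following:

> There are a positive realization of $[a,\lambda]$ and a positive state $u$ whose run is integral and ends in $uU(O)$.

This is a first-order condition in the valued field $K$. In a henselian field of residue characteristic zero, a parameter-free definable subset of a power of the value group is definable in that ordered group [P]. So $\{(\lambda,a):a\in P(\lambda)\}$ is a Boolean combination of rational linear inequalities. It is also convex, so its closure $\mathcal C$ is a full-dimensional rational polyhedral cone.

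Take a facet of $\mathcal C$ that does not lie over a wall of the chamber. It has a relative interior point $(\lambda,a)$ with $\lambda$ regular and integral, and then $a\in\partial P(\lambda)$. By Lemma 5, one of the defining inequalities that involves $a$ is tight there. That inequality defines the facet. Since $\mathcal C$ has finitely many facets, (1) follows.

### Part (4)

The variety $Y$ contains all $T$-fixed points of $G/B$, so its moment polytope is $\operatorname{conv}(W\lambda)$. By (2), this is $\mu(P(\lambda))$. For a Coxeter element, $\mu$ is injective.

Let $w=w_0$. If $[a,\lambda]$ is complete, then $a\in P(\lambda)$ by Lemmas 2 and 4. By (5) and (2), such $a$ account for all lattice points of $P(\lambda)$. In the proof of Lemma 4 they correspond to the $G$-crystal $B(\lambda)$ generated by $\tilde f_{0_1}b_\gamma$, and $a$ is the vector of coordinates under $\Psi$. This is the Nakashima–Zelevinsky realization of $B(\lambda)$. For $\mathbf i_h$ with $h=(n,\dots,n)$, it is given by the Gelfand–Zetlin inequalities [N, §6]. ∎

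## 7. Proof of Theorem B

Put $\mathbb K=\mathbb C((\epsilon))$, $\tau=\tau_\epsilon$ and $R_\nu=H^0(Y_w(\tau),L_\nu)$. Theorem A applies over $\overline{\mathbb K}\cong\mathbb C$.

### The valuation

Let $F_i$ be the negative Chevalley generators, and let $z=(z_1,\dots,z_\ell)$ now denote indeterminates. Put
$$q(z)=\exp(z_1F_{i_1})\cdots\exp(z_\ell F_{i_\ell}),\qquad g(z)=\cdots q(\epsilon^2z)\,q(\epsilon z)\,q(z).$$
The product converges in $N^-(\mathbb C[[\epsilon]][z])$, since the weight grading bounds the degrees in $z$. We have
$$g(z)^{-1}\tau g(z)\tau^{-1}=q(z/\epsilon)\in\overline{BwB}.$$
Thus $z\mapsto g(z)B$ maps $\mathbb A^\ell$ to $Y_w(\tau)$. It is generically injective because $q$ is, and hence it is dominant. Trivializing $L_\nu$ over $N^-$ gives embeddings $R_\nu\subset\mathbb K[z]$ compatible with multiplication.

Order $\mathbb Z^\ell$ lexicographically, starting from the last coordinate. For $0\ne f\in\mathbb K[z]$, let $\mathfrak v(f)$ be the largest exponent occurring in the coefficient of the lowest power of $\epsilon$. Then $\mathfrak v(ff')=\mathfrak v(f)+\mathfrak v(f')$.

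A finite-dimensional $\mathbb K$-subspace has as many values as its dimension. To see this, intersect it with $\mathbb C[[\epsilon]][z]$ and reduce modulo $\epsilon$.

**Lemma 7.** For $a\in P(\lambda)\cap\mathbb Z^\ell$ there is an integer $\kappa\ge1$ such that $Na$ is a value of $\mathfrak v$ on $R_{(N-1+\kappa)\lambda}$ for every $N\ge1$.

*Proof.* Take a positive realization of $[a,\lambda]$. By (4), the states $\Phi^N(1)$ lie in finitely many $U(O)$-cosets. By Lemma 4, there is therefore a $\kappa$ such that $\sigma=[a,\lambda]^{N-1}[a,\kappa\lambda]$ is complete for all $N$. Call its weights $\nu_1,\dots,\nu_N$. Let $b\in B(\infty)$ be the element given by Proposition 3. The enlarged Cartan matrix is symmetric.

By [KS], $b$ corresponds to a component of the variety of nilpotent modules over the preprojective algebra. On generic modules, $\varepsilon_j^*$ is the dimension of the socle at $j$, and $(\tilde e_j^*)^{\max}$ is the quotient by that socle. Let $M$ be generic in this component. Removing socles along $\mathbf j$ from right to left exhausts $M$, and the layers have the dimensions recorded in $b(\sigma)$. Call the resulting filtration the *socle flag*. By completeness, $M$ has no socle at any $i\in I$.

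By [L1, §12] (see also [GLS]), there is a linear functional $\delta$ on the enlarged enveloping algebra $\mathcal U(\tilde{\mathfrak n}^-)$ with the following property. Its value on a product of divided powers $F_{j_1}^{(n_1)}\cdots F_{j_s}^{(n_s)}$ is the Euler characteristic of the variety of flags of submodules
$$M=M_0\supset\dots\supset M_s=0,\qquad M_{k-1}/M_k\cong S_{j_k}^{\oplus n_k},$$
where $S_j$ is the simple module at $j$. In particular, $\delta(xF_i)=0$ for all $x$ and all $i\in I$.

The Serre relations give $\mathfrak n^-$-equivariant maps $\iota_k:V(\nu_k)\to\tilde{\mathfrak n}^-$ sending the highest weight vector $v_k$ to $F_{0_k}$. Normalize the action of $\tau$ on $V(\nu_k)$ so that it fixes $v_k$. Then
$$s(g)=\delta\big(\iota_1(\tau^{1-N}gv_1)\,\iota_2(\tau^{2-N}gv_2)\cdots\iota_N(gv_N)\big)$$
is a section of $L_{\nu_1+\dots+\nu_N}$ on $G/B$ over $\mathbb K$.

At $g=g(z)$, the $k$-th factor is $g_kF_{0_k}g_k^{-1}$ with $g_k=g(\epsilon^{N-k}z)$. The product telescopes, and the final factor $g_N^{-1}$ can be dropped because $\delta(xF_i)=0$. This gives
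$$s(g(z))=\delta\big(\cdots q(\epsilon^Nz)\;q(\epsilon^{N-1}z)F_{0_1}\;q(\epsilon^{N-2}z)F_{0_2}\cdots q(z)F_{0_N}\big).$$
Expand the exponentials, and let $n^k\in\mathbb Z_{\ge0}^\ell$ be the exponents taken from $q(\epsilon^{N-k}z)$, for $k\le N$. Each term is an Euler characteristic times
$$\epsilon^{\sum_k(N-k)|n^k|}\,z^{\sum_kn^k}.$$

By induction from the right, every contributing flag is contained, term by term, in the socle flag. Let $M^{(r)}$ be the member of the flag built from the factors with index greater than $r$. The exponent of $\epsilon$ is
$$\sum_{r<N}\dim_I(M/M^{(r)}),$$
where $\dim_I$ counts only the old nodes. The dimensions of $M^{(r)}$ at the new nodes are the same for all flags. So the exponent is minimal exactly when every $M^{(r)}$ equals the corresponding member of the socle flag.

For such flags, $n^k=0$ for $k\le0$, and $n^k\le a$ in our order for $1\le k\le N$. Equality holds for all $k$ only for the socle flag itself, which contributes $1$. Hence $\mathfrak v(s)=Na$. ∎

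### The value semigroup

Consider the graded semigroups
$$\Gamma=\{(m,\mathfrak v(f)):0\ne f\in R_{m\lambda}\},\qquad S=\{(m,a):a\in mP(\lambda)\cap\mathbb Z^\ell\}.$$
By Theorem A, $|\Gamma_m|=|S_m|$ for all $m$. The semigroup $S$ is finitely generated and saturated, and it generates $\mathbb Z^{1+\ell}$.

For $(m,a)\in S$ with $m\ge1$, Lemma 7 applied to $m\lambda$ gives $(m(N-1+\kappa),Na)\in\Gamma$ for all $N$. So $\Gamma$ generates $\mathbb Z^{1+\ell}$, and its closed cone contains $S$.

Suppose $\Gamma\not\subset S$. Then some finitely generated subsemigroup $\Gamma'\subset\Gamma$ generates $\mathbb Z^{1+\ell}$ and has a cone whose slice at height one has volume $C'>\operatorname{Vol}P(\lambda)$. By Khovanskii's theorem [KKh, §1], $|\Gamma'_m|\sim C'm^\ell$. This contradicts $|\Gamma_m|=|S_m|$.

Hence $\Gamma\subset S$, and counting gives $\Gamma=S$. In particular, the Newton–Okounkov body of $\Gamma$ is $P(\lambda)$.

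### The family

We follow the standard passage from semigroups to degenerations; compare [An]. Choose $T$-homogeneous sections $s_1,\dots,s_r$ whose values generate $S$. Choose a small $\omega\in\frac1d\mathbb Z^\ell$, for suitable $d$, that induces our order on the finitely many exponents occurring in them.

Substitute $z_k=\epsilon^{-\omega_k}z_k'$ and rescale each $s_j$. Then $s_j$ lies in $O'[z']$, where $O'=\mathbb C[[\epsilon^{1/d}]]$, and it reduces to the monomial $z'^{\,\mathfrak v(s_j)}$. Put
$$\mathcal R=\bigoplus_{m\ge0}\Big(\big(R_{m\lambda}\otimes_{\mathbb K}\operatorname{Frac}O'\big)\cap O'[z']\Big).$$

Each $\mathcal R_m$ is free over $O'$ of rank $|S_m|$. Its reduction embeds in $\mathbb C[z']$ and contains every monomial of $S_m$. Hence $\mathcal R/\epsilon^{1/d}\mathcal R=\mathbb C[S]$. By Nakayama's lemma, the $s_j$ generate $\mathcal R$.

So $\operatorname{Proj}\mathcal R$ is flat and projective over $O'$. Its generic fibre is $Y_w(\tau_\epsilon)$, and its special fibre is the normal toric variety $\operatorname{Proj}\mathbb C[S]$. The torus $T$ acts on the $z_k$ by characters, so the construction is $T$-equivariant. ∎

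## References

* [ADGH] H. Abe, L. DeDieu, F. Galetto, M. Harada, *Geometry of Hessenberg varieties with applications to Newton–Okounkov bodies*, Selecta Math. 24 (2018).
* [An] D. Anderson, *Okounkov bodies and toric degenerations*, Math. Ann. 356 (2013).
* [AT] D. Anderson, J. Tymoczko, *Schubert polynomials and classes of Hessenberg varieties*, J. Algebra 323 (2010).
* [BHL] P. Brosnan, J. Hong, D. Lee, *Geometry of regular semisimple Lusztig varieties*, arXiv:2504.15868.
* [BK] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals II*, Contemp. Math. 433 (2007).
* [BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001).
* [GLS] C. Geiss, B. Leclerc, J. Schröer, *Kac–Moody groups and cluster algebras*, Adv. Math. 228 (2011).
* [HHMP] M. Harada, T. Horiguchi, M. Masuda, S. Park, *The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand–Zetlin polytope*, Proc. Steklov Inst. Math. 305 (2019).
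* [HKP] T. Haines, R. Kottwitz, A. Prasad, *Iwahori–Hecke algebras*, J. Ramanujan Math. Soc. 25 (2010).
* [Ka] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
* [Ki] D. Kim, *Homology class of a Deligne–Lusztig variety and its analogs*, IMRN (2020).
* [KKh] K. Kaveh, A. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).
* [KS] M. Kashiwara, Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997).
* [KSS] A. Knutson, M. Sanchez, M. Sherman-Bennett, *Permutahedra, Lusztig varieties, degenerations, and subdivisions*, arXiv:2607.02701.
* [Ku] S. Kumar, *The nil Hecke ring and singularity of Schubert varieties*, Invent. Math. 123 (1996).
* [L1] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).
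* [L2] G. Lusztig, *Total positivity in reductive groups*, Progr. Math. 123 (1994).
* [Li] C. Lian, *The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties*, IMRN (2024).
* [N] T. Nakashima, *Polyhedral realizations of crystal bases for integrable highest weight modules*, J. Algebra 219 (1999).
* [NT] P. Nadeau, V. Tewari, *The permutahedral variety, mixed Eulerian numbers, and principal specializations of Schubert polynomials*, IMRN (2023).
* [P] J. Pas, *Uniform $p$-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).
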